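\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\MFC}{\mathcal M_{FC}}

\title{Adaptive concentration of survival trees and forests:\\ a short proof by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Zhu, Zhou and Kosorok showed that the Nelson--Aalen estimators in the leaves of all valid survival trees concentrate simultaneously around censoring contaminated cumulative hazards. Their proof approximates each leaf by a member of a family of rectangles built by Wager and Walther. We give a short, self-contained proof with no approximation step. First, we bound the error in a fixed node by Hoeffding's inequality. Second, we show that the expected number of $s$-point subsets of the sample cut out by rectangles in $m$ given coordinates is at most $n^2(\zeta s)^{4m}$, where $\zeta$ bounds the covariate density and its reciprocal. One union bound then gives the theorem at its full rate, with an explicit constant. Third, we derive consistency under random, screening and bias-corrected splitting rules, with three stated amendments to the original consistency results.
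\end{abstract}

\noindent\emph{MSC:} 62G20, 62N01, 60D05.\\
\emph{Keywords:} Random Forests, Survival Analysis, Adaptive Concentration, Bounding Boxes, Consistency.

\section{Introduction}

Random survival forests \cite{IKBL} adapt random forests \cite{Br} to right-censored outcomes. They are hard to analyze because the same outcomes select the leaves and then estimate the hazard inside them. Consistency for discrete covariates was proved in \cite{IK}, and a local Nelson--Aalen theory for nearest neighbors and kernels was developed in \cite{Ch}. For trees with continuous covariates, Cui, Zhu, Zhou and Kosorok \cite{CZZK} proved an adaptive concentration bound, which holds for all valid trees at once. This bound, their Theorem~4.1, is the main result that we reprove. All their consistency theorems rest on it. (Numbers refer to the arXiv version of \cite{CZZK}.)

Adaptive concentration was introduced for regression trees by Wager and Walther \cite{WW}. They construct a small family of rectangles that approximates every possible leaf, and show that a leaf and its approximation contain nearly the same observations. The proof in \cite{CZZK} imports both results. It then transfers the estimator and its target, separately, from the approximation to the leaf. The same family is used for time series in \cite{DN,ZLZ}.

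A more direct approach is to condition on the covariates and take a union bound over the subsets of the sample that a leaf can contain. This classical Vapnik--Chervonenkis argument has recently been applied to trees in \cite{BPS,SSL}. With a worst-case count of the subsets, however, it gives a factor $\log(dn)$ where the theorem has $\log(dk)$. Here $n$ is the sample size, $d$ the dimension and $k$ the minimum leaf size. The loss matters: for $d\asymp\log n$ and $k\asymp(\log n)^{3/2}$, the bound of \cite{CZZK} tends to zero and the worst-case bound diverges.

Our observation is that the \emph{expected} number of subsets gives the full rate, and that it can be bounded in a few lines. First-moment counts of this kind are familiar in geometric probability. The closest that we know is that of Harrigan et al.\ \cite{Ha}, who count boxed subsets of uniform points through their minimal boxes; see also \cite{DJ} for empty boxes and \cite{BSV} for convex sets. Indexing a range by a few defining points is an idea we take from Clarkson and Shor \cite{CS}. What we add is a bound that is explicit in the number of coordinates and tolerates a nonuniform density, and its use in place of the approximating rectangles.

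Section~\ref{sec:model} sets up the model. Section~\ref{sec:node} states the two ingredients, and Section~\ref{sec:adaptive} the main theorem. Section~\ref{sec:cons} treats consistency, and Section~\ref{sec:disc} closes with a discussion. The main theorem is proved completely in Appendices~\ref{app:A} and~\ref{app:B}, which do not use Section~\ref{sec:cons} or Appendix~\ref{app:C}.

\section{Survival trees and forests}\label{sec:model}

Let $(X_i,T_i,C_i)$, $i\le n$, be i.i.d., with $X_i\in[0,1]^d$ and with the failure time $T_i$ independent of the censoring time $C_i$ given $X_i$. We observe $X_i$, $Y_i=\min(T_i,C_i)$ and $\delta_i=\one(T_i\le C_i)$. Given $X=x$, the failure time has distribution function $F(t\mid x)$, density $f$, survival function $S=1-F$, hazard $\lambda$ and cumulative hazard $\Lambda$. Put $G(t\mid x)=\pr(C<t\mid X=x)$; since $F$ is continuous, the choice of this left-continuous version affects none of the integrals below. Write $F_i=F(\cdot\mid X_i)$ and $G_i=G(\cdot\mid X_i)$.

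A rectangle $A\subseteq[0,1]^d$ is a product of intervals. It \emph{restricts} coordinate $j$ if its $j$th side is not $[0,1]$. Let $\#A$ be the number of $X_i$ in $A$. The Nelson--Aalen estimator in $A$ and its censoring contaminated target are
\begin{equation}\label{eq:def}
\hL_{A,n}(t)=\sum_{X_i\in A}\frac{\delta_i\one(Y_i\le t)}{\sum_{X_l\in A}\one(Y_l\ge Y_i)},
\qquad
\Lambda^*_{A,n}(t)=\int_0^t\frac{\sum_{X_i\in A}[1-G_i(u)]\,\dd F_i(u)}{\sum_{X_i\in A}[1-G_i(u)][1-F_i(u)]}.
\end{equation}
Both depend on $A$ only through its \emph{index set} $\{i:X_i\in A\}$.

\begin{definition}[\cite{WW,CZZK}]
Fix $\alpha\in(0,1/2)$. A partition $\cA$ of $[0,1]^d$ is valid, written $\cA\in\cV_{\alpha,k}$, if it arises from recursive axis-parallel splits in which every child keeps at least a fraction $\alpha$ of its parent's observations and every leaf has at least $k$ observations. The functions $\hL_{\cA,n}(t\mid x)$ and $\Lambda^*_{\cA,n}(t\mid x)$ are given by \eqref{eq:def} in the leaf containing $x$. A valid forest and its target are the averages of these functions over $B$ valid partitions.
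\end{definition}

We use the following three assumptions of \cite{CZZK}.

\begin{assumption}\label{as:tau}
For constants $\tau<\infty$ and $M\in(0,1)$, $\pr(Y\ge\tau\mid X=x)\ge M$ for all $x$.
\end{assumption}

\begin{assumption}\label{as:dens}
For a constant $\zeta\ge1$, $X$ has a density $p$ on $[0,1]^d$ with $1/\zeta\le p\le\zeta$.
\end{assumption}

\begin{assumption}\label{as:k}
As $n\to\infty$, $\log(n)\max\{\log d,\log\log n\}/k\to0$.
\end{assumption}

\section{Estimation within a node}\label{sec:node}

\subsection{A fixed node}

Given the covariates, the observations in a fixed index set are independent but not identically distributed. The following bound covers this situation. Its proof is in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:fixed}
Take $s$ independent censored observations with failure and censoring distributions $F_i$ and $G_i$, and with $\pr(Y_i\ge\tau)\ge M$ for every $i$. Define $\hL$ and $\Lambda^*$ by \eqref{eq:def}, summing over all $s$ observations. For $0<\eta\le M/2$,
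\[
\pr\Big(\sup_{t<\tau}|\hL(t)-\Lambda^*(t)|>4\eta/M^2\Big)\le 4s\,e^{-2s\eta^2}.
\]
\end{theorem}

With $\epsilon=4\eta/M^2$, the right side is $4s\exp(-sM^4\epsilon^2/8)$. This contains Theorem~3.2 of \cite{CZZK}, where the bound is $16(s+2)\exp(-sM^4\epsilon^2/1152)$ for $\epsilon\le2$.

\subsection{The number of possible nodes}

For a set $J$ of coordinates, let $Z_{J,s}$ be the number of distinct index sets of size $s$ given by rectangles that restrict no coordinate outside $J$. The next lemma is the key step. Its proof is in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:count}
Under Assumption~\ref{as:dens}, if $|J|=m\ge1$ and $2m\le s\le n$, then
\[
E Z_{J,s}\le n^2(\zeta s)^{4m}.
\]
\end{lemma}

The worst-case count is $n^{2m}$. In the lemma, the quantity raised to a power proportional to $m$ is the size of the node, and $n$ appears only squared.

\section{Adaptive concentration of survival trees and forests}\label{sec:adaptive}

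For $1\le k\le n$, put
\[
D=\frac{\log(n/k)}{\log((1-\alpha)^{-1})},\qquad
m=\min\{d,\lfloor D\rfloor+1\},\qquad
\eta_n=\sqrt{\frac{2m\log(\zeta dk)+3\log n}{k}},
\]
and let
\[
W_n=\sup_{t<\tau,\ x\in[0,1]^d,\ \cA\in\cV_{\alpha,k}}\big|\hL_{\cA,n}(t\mid x)-\Lambda^*_{\cA,n}(t\mid x)\big|.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:tau} and~\ref{as:dens} hold.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $\eta_n\le M/2$, then $W_n\le4\eta_n/M^2$ with probability at least $1-4/n^2$.
\item[(ii)] If Assumption~\ref{as:k} holds and $k\le n/2$, then for all large $n$, with probability at least $1-4/n^2$,
\[
W_n\le\frac{15}{M^2}\sqrt{\frac{\log(n/k)\,\log(dk)}{k\log((1-\alpha)^{-1})}}.
\]
\end{enumerate}
On the same event, the same bounds hold for all valid forests.
\end{theorem}

The proof is in Appendix~\ref{app:B}.

\begin{remark}
Part (ii) implies Theorem~4.1 of \cite{CZZK} and its forest corollary. There $\log(dk)$ is replaced by the larger $\log(dk)+\log\log n$, the probability is $1-2/\sqrt n$, and the constant produced by the proof depends on $M$, $\tau$ and $\zeta$. The condition $k\le n/2$ says only that a split is possible. Some such condition is implicit in \cite{CZZK}, whose bound vanishes at $k=n$; part (i) also covers $k>n/2$. For fixed $d$, part (i) gives the better rate $\sqrt{\log(n)/k}$.
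\end{remark}

\section{Consistency with and without bias correction}\label{sec:cons}

\subsection{Splitting rules}

In this section $k/n\to0$. Let $\MF\subseteq\MFC$ be sets of coordinates, of fixed sizes $d_0\ge1$ and $d_0+d_1$. Given $X$, the law of $T$ depends only on $X_{\MF}$, and the law of $C$ only on $X_{\MFC}$.

Cutting a node $A$ along $j$ at $c$ gives the children $A^-=A\cap\{x^{(j)}<c\}$ and $A^+=A\setminus A^-$. The cut is \emph{admissible} if each child has at least $\max(k,\alpha\#A)$ observations. Every node with at least $2k$ observations is split at an admissible cut. (The median is admissible for large $k$, since ties have probability zero.) Each of the three rules of \cite{CZZK} comes with a set $Q$ of $q$ coordinates.

\begin{itemize}
\item \emph{Random rule.} The dimension is fixed, and we take $Q=\MF=\{1,\dots,d\}$. The coordinate is drawn uniformly. Any admissible cut may be used.
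\item \emph{Screening rule}, with $Q=\MFC$. Let $\Delta_j$ be the maximum of $\sup_{t<\tau}|\hL_{A^+,n}(t)-\hL_{A^-,n}(t)|$ over admissible cuts along $j$. Call $j$ \emph{eligible} if it was used on the path to $A$, or if $\Delta_j\ge\theta+\rho_n$. Here $\theta=(\gamma^2-\gamma^{-2})\tau L/M^2$, with $\gamma$ and $L$ as in Assumption~\ref{as:dep} below, and $0\le\rho_n\to0$. Draw an eligible coordinate uniformly, or any coordinate if none is eligible, and use its maximizing cut.
\item \emph{Corrected rule}, with $Q=\MF$. This is the screening rule with $\Delta_j$ computed from
\[
\widetilde\Lambda_{A,n}(t)=\sum_{X_i\in A}\frac{\delta_i\one(Y_i\le t)/[1-\widehat G(Y_i\mid X_i)]}{\sum_{X_l\in A}\one(Y_l\ge Y_i)/[1-\widehat G(Y_i\mid X_l)]},
\]
where $\widehat G$ estimates $G$ from the data.
\end{itemize}
Trees are grown independently given the data, and their leaves use the estimator \eqref{eq:def}.

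\begin{assumption}\label{as:lip}
For $t<\tau$, the hazard $\lambda(t\mid x)$ is $L_2$-Lipschitz in $x$.
\end{assumption}

\begin{assumption}\label{as:dep}
There are constants $L$ and $\gamma>1$ such that $f\le L$ and, for all $j\notin Q$ and $a,a'\in[0,1]$,
$p(x_Q\mid X^{(j)}=a)\le\gamma\,p(x_Q\mid X^{(j)}=a')$.
\end{assumption}

\begin{assumption}\label{as:sig}
There are constants $\ell>2\theta$ and $\alpha'>\alpha$ with the following property. For each $j\in\MF$ and each node $A$ restricting only coordinates in $Q\setminus\{j\}$, there are a time $t_0\le\tau$ and a cut $c_0$ along $j$ such that $\pr(X\in A^\pm\mid X\in A)\ge\alpha'$, and such that the two numbers
\[
\int_0^{t_0}\frac{E[f(u\mid X)\mid X\in A^\pm]}{E[S(u\mid X)\mid X\in A^\pm]}\,\dd u,
\]
ordered as $\ell_1\ge\ell_2$, satisfy $M\ell_1-\ell_2/M>\ell$ for the screening rule, or $\ell_1-\ell_2>\ell$ for the corrected rule.
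\end{assumption}

Apart from the condition involving $\alpha'$, these follow from the hypotheses of the corresponding theorems in \cite{CZZK}.

\subsection{Rates of consistency}

For the corrected rule, let $\pi_n$ be the probability that $|\widehat G(t\mid X_i)-G(t\mid X_i)|>\epsilon$ for some $i$ and some observed failure time $t<\tau$. Here $\epsilon$ is the constant in \eqref{eq:eps}, so $\pi_n\to0$ if $\widehat G$ is uniformly consistent. For the other rules, let $\pi_n=0$. Put
\[
\beta=\frac{\alpha}{2\zeta^2},\qquad \xi=\frac{\beta}{\log(1/\alpha)},\qquad h=\log_{1/\alpha}(n/k),
\]
and let $R_B(x)$ be the supremum over $t<\tau$ of the absolute difference between the $B$-tree forest estimate at $x$ and $\Lambda(t\mid x)$.

\begin{theorem}\label{thm:cons}
Suppose that Assumptions~\ref{as:tau}--\ref{as:lip} hold and, for the screening and corrected rules, also Assumptions~\ref{as:dep} and~\ref{as:sig}. For large $n$, the following holds for all data in an event of probability at least $1-2/n-\pi_n$. For each $x$, $B\ge1$ and $c_2\in(0,1)$,
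\[
R_B(x)=O\Big(\sqrt{\log(n)/k}+(k/n)^{(1-c_2)\xi/q}\Big)
\]
with conditional probability at least $1-d_0\exp\{-c_2^2h/(2q)\}$. Moreover, almost surely,
\[
\limsup_{B\to\infty}E_XR_B(X)=O\Big(\sqrt{\log(n)/k}+(k/n)^{\xi/q}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:C}. The three rules have $q=d$, $q=d_0+d_1$ and $q=d_0$, so bias correction removes the censoring variables from the rate.

\begin{remark}\label{rem:amend}
Theorem~\ref{thm:cons} gives Theorems~4.3, 4.5, 4.7 and~5.1 of \cite{CZZK} with three amendments. We do not claim those statements without them.
\begin{enumerate}
\item[(a)] The proofs in \cite{CZZK} bound the best admissible cut from below by the cut at $c_0$. This needs $c_0$ to be admissible, which our condition on $\alpha'$ ensures.
\item[(b)] Our first statement has the extra failure probability $\pi_n$, because no rate is assumed for $\widehat G$. The proof in \cite{CZZK} likewise gives only a probability tending to one.
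\item[(c)] The exponent printed there is $c_1/q$, with
\[
c_1=\frac{(1-c_2)(1-c_4)(1-2\alpha)\log((1-\alpha)^{-1})}{8\log(1/\alpha)},\qquad c_4\in(0,1).
\]
Their proof gives this with $1-\alpha/\zeta^2$ in place of $1-\alpha$. Since $(1-2\alpha)\log((1-a)^{-1})\le a$ for $0<a\le\alpha$, our exponent is at least the one their proof gives, for every $\zeta$. It is at least the printed one when $\zeta\le2$.
\end{enumerate}
\end{remark}

\section{Discussion}\label{sec:disc}

The target $\Lambda^*_{A,n}$ depends on a leaf only through the observations in it. The boundary of the leaf therefore never has to be located, and it is enough to count index sets. This removes the approximating rectangles, the concentration of their sample counts, and both transfer estimates from the proof of the main theorem.

Lemma~\ref{lem:count} does not involve the outcomes. It can be combined with any leaf statistic that has a sub-Gaussian tail around a target defined conditionally on the covariates. Population targets, such as those in \cite{WW} and in Lemma~4.6 of \cite{CZZK}, do depend on the boundary. We make no claim about them at the rate of Theorem~\ref{thm:main}.

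\appendix
\bigskip
\noindent The appendices and their main symbols are listed below.

\begin{center}\small
\begin{tabular}{|l|l|}
\hline
Appendix~\ref{app:A} & A deterministic inequality, and the proof of Theorem~\ref{thm:fixed}\\
Appendix~\ref{app:B} & Proofs of Lemma~\ref{lem:count} and Theorem~\ref{thm:main}\\
Appendix~\ref{app:C} & Proof of Theorem~\ref{thm:cons}\\
\hline
$N$, $K$; $\nu$, $\kappa$ & Normalized counting and at-risk processes; their targets\\
$s$, $m$ & Size of a node; bound on the number of coordinates it restricts\\
$H_I$ & Bounding box of the points indexed by $I$\\
$P$, $P_n$ & Law of one observation; empirical measure\\
\hline
\end{tabular}
\end{center}

\section{}\label{app:A}

The decomposition in the next lemma is standard \cite{BC} and is also the starting point in \cite{CZZK}.

\begin{lemma}\label{lem:det}
Let $N$ and $\nu$ be distribution functions of finite measures on $[0,\tau)$, and let $\kappa\ge M$ be nonincreasing. If $|N-\nu|\le\eta$ and $|K-\kappa|\le\eta$ on $[0,\tau)$, with $\eta\le M/2$, then for $t<\tau$,
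\[
\Big|\int_{[0,t]}\frac{\dd N}{K}-\int_{[0,t]}\frac{\dd\nu}{\kappa}\Big|\le\frac{2\eta\,[N(t)+M]}{M^2}.
\]
\end{lemma}

\begin{proof}
The difference equals
\[
\int_{[0,t]}\frac{\kappa-K}{K\kappa}\,\dd N+\int_0^{1/M}(N-\nu)\big(\{u\in[0,t]:1/\kappa(u)>y\}\big)\,\dd y.
\]
Since $K\ge M/2$, the first term is at most $2\eta N(t)/M^2$ in absolute value. The set in the second term is an interval, so its mass under $N-\nu$ is at most $2\eta$ in absolute value.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:fixed}.}
Let $V(t)$ be a sum of $s$ independent indicators, all monotone in $t$ in the same direction. Hoeffding's inequality \cite{Ho} says that $\pr\{V(t)\ge EV(t)+s\eta\}\le e^{-2s\eta^2}$ for each $t$. Fix $j\in\{1,\dots,s\}$. The events $\{V(t)\ge j\}$, for those $t$ with $EV(t)+s\eta<j$, are nested. Their union is the limit of an increasing sequence of them, so it also has probability at most $e^{-2s\eta^2}$. Summing over $j$ gives
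\[
\pr\{V(t)>EV(t)+s\eta\text{ for some }t\}\le s\,e^{-2s\eta^2}.
\]

Put $N(t)=s^{-1}\sum_i\delta_i\one(Y_i\le t)$, $K(t)=s^{-1}\sum_i\one(Y_i\ge t)$, $\nu=EN$ and $\kappa=EK$. Then $\hL=\int\dd N/K$ and $\Lambda^*=\int\dd\nu/\kappa$. Apply the last display to $sN$, $s-sN$, $sK$ and $s-sK$. Outside an event of probability at most $4se^{-2s\eta^2}$, Lemma~\ref{lem:det} applies, and $N(t)+M\le2$. \hfill$\Box$

\section{}\label{app:B}

\noindent{\bf Proof of Lemma~\ref{lem:count}.}
Put $r=2m$. For $I\subseteq\{1,\dots,n\}$, let $H_I$ be the smallest closed rectangle that contains the points $X_i$, $i\in I$, and restricts no coordinate outside $J$. Every set counted by $Z_{J,s}$ is the index set of some $H_I$ with $|I|=r$. Indeed, choose members of the set that attain its minimum and maximum in each coordinate of $J$, and add other members until there are $r$.

Fix $I$ with $|I|=r$, and let $v=\int_{H_I}p(x)\,\dd x$. Given the points indexed by $I$, the number of other points in $H_I$ is binomial with parameters $n-r$ and $v$. Hence
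\[
EZ_{J,s}\le\binom nr\binom{n-r}{s-r}E\big[v^{s-r}(1-v)^{n-s}\big]
=\binom sr E\Big[v^{2-r}\binom ns v^{s-2}(1-v)^{n-s}\Big]
\le n^2\binom sr E v^{2-r}.
\]
The last step holds because $\binom ns\le n^2\binom{n-2}{s-2}$ and a binomial probability is at most one.

Now $v\ge\mathrm{vol}(H_I)/\zeta$, and the joint density of the $r$ points is at most $\zeta^r$. For uniform points, $\mathrm{vol}(H_I)$ is a product of $m$ independent sample ranges, each with density $r(r-1)u^{r-2}(1-u)$ on $[0,1]$. Therefore
\[
Ev^{2-r}\le\zeta^{2r}\Big(\int_0^1r(r-1)(1-u)\,\dd u\Big)^m=\zeta^{4m}\binom r2^m.
\]
Finally, $\binom sr$ and $\binom r2^m$ are both at most $s^{2m}$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
(i) As in \cite{WW}, a leaf at depth $l$ has between $k$ and $(1-\alpha)^ln$ observations, so $l\le D$. The leaf thus restricts at most $m$ coordinates, and its index set is counted by some $Z_{J,s}$ with $|J|=m$ and $s\ge k$.

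The condition $\eta_n\le1/2$ forces $k\ge3$ and $k\ge2m$. Since $\log(\zeta ds)/s$ decreases for $s\ge3$,
\[
2s\eta_n^2\ge4m\log(\zeta ds)+6\log n\qquad\text{for all }s\ge k.
\]
Condition on $X_1,\dots,X_n$. This fixes the index sets, and Theorem~\ref{thm:fixed} applies to each of them. Take a union bound, then take expectations and use Lemma~\ref{lem:count}:
\[
\pr\Big(W_n>\frac{4\eta_n}{M^2}\Big)
\le\sum_{s=k}^n\sum_{|J|=m}EZ_{J,s}\cdot4s\,e^{-2s\eta_n^2}
\le\sum_{s=k}^n\frac{d^m\,n^2(\zeta s)^{4m}\cdot4s}{(\zeta ds)^{4m}\,n^6}
\le\frac4{n^2}.
\]

(ii) Since $k\le n/2$ and $\alpha<1/2$, we have $D\ge\log_2(n/k)\ge1$. Once $k\ge\max(3,\zeta)$, it follows that
\[
m\le2D,\qquad\log(\zeta dk)\le2\log(dk),\qquad\log n\le D+\log k\le2D\log(dk).
\]
Thus $\eta_n^2\le14D\log(dk)/k$, and $4\sqrt{14}<15$. It remains to check that $\eta_n\to0$, so that (i) applies. We have $D=O(\log n)$, and Assumption~\ref{as:k} gives $\log(n)\log(d)/k\to0$. It also gives $k=a_n\log(n)\log\log n$ with $a_n\to\infty$, whence $\log(n)\log(k)/k\le(2+\log a_n)/a_n\to0$ for large $n$.

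A forest is an average of trees, so its deviation from its target is at most $W_n$. \hfill$\Box$

\section{}\label{app:C}

The plan is that of \cite{WW,CZZK}: only coordinates in $Q$ are split, and the leaves shrink along $\MF$. The shrinking argument goes back to \cite{Me}. We need one comparison with population averages, at fixed accuracy, for which standard bracketing \cite{VW} suffices. In this appendix a node is any intersection of $[0,1]^d$ with half-spaces $\{x^{(j)}<c\}$ and $\{x^{(j)}\ge c\}$. A \emph{monotone family} is a family of $[0,1]$-valued measurable functions of one observation that is monotone in a real index.

\begin{lemma}\label{lem:ulln}
Fix $\epsilon\in(0,1)$ and two monotone families. Under Assumption~\ref{as:k}, with probability $1-O(n^{-2})$,
\[
\big|P_n(\one_Ag)/P_nA-E(g\mid X\in A)\big|\le\epsilon
\]
for every product $g$ of one member of each family, and every node $A$ with $\#A\ge k$ that restricts at most one coordinate outside $Q$.
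\end{lemma}

\begin{proof}
Once the extra coordinate is fixed, $\phi=\one_Ag$ is a product of members of $r=2q+4$ monotone families. Divide each family into at most $n+1$ groups according to the integer part of $n$ times the mean. The infimum and supremum of a group are monotone limits of its members, so their means differ by at most $1/n$. Taking products gives a list of $O(dn^r)$ functions such that every $\phi$, and likewise every $\one_A$, lies between two listed functions whose means differ by at most $r/n$.

Put $\epsilon'=\epsilon/10$. For a $[0,1]$-valued function $\phi$, Bernstein's inequality states that
\[
\pr(|P_n\phi-P\phi|>y)\le2\exp\{-ny^2/(2P\phi+2y/3)\}.
\]
At $y=\epsilon'(P\phi+k/n)$ this is at most $2\exp(-3\epsilon'^2k/8)$. Since $k/\log(dn)\to\infty$, with probability $1-O(n^{-2})$ no listed function deviates by more than its $y$. For large $n$, all $\phi=\one_Ag$ and $\phi=\one_A$ then satisfy
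\[
|P_n\phi-P\phi|\le\epsilon'(P\phi+k/n)+2r/n\le\epsilon'(PA+2P_nA).
\]
The case $\phi=\one_A$ gives $0<PA\le2P_nA$, so all these deviations are at most $4\epsilon'P_nA$. Hence $P_n(\one_Ag)/P_nA$ and $P(\one_Ag)/PA$ differ by at most $8\epsilon'$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:cons}.}
Take $\epsilon=\alpha/2$ for the random rule, and otherwise
\begin{equation}\label{eq:eps}
\epsilon=\min\{\alpha/2,\ \alpha'-\alpha,\ M^3/6,\ \theta M^4/144\}.
\end{equation}
Let $w_t=1/[1-G(t\mid X)]$, which is nondecreasing in $t$ and at most $1/M$ for $t<\tau$. Apply Lemma~\ref{lem:ulln} to the functions $\one(X^{(j)}<c)$, $j\in Q$, and, for $t<\tau$, to
\[
\delta\one(Y\le t),\qquad\one(Y\ge t),\qquad Mw_Y\delta\one(Y\le t),\qquad Mw_t\one(Y\ge t).
\]
Also apply Theorem~\ref{thm:main}(i) to the data $(X_Q,T,C)$. These satisfy Assumptions~\ref{as:tau} and~\ref{as:dens}, and $T$ and $C$ are independent given $X_Q$ because $Q\supseteq\MF$. For the corrected rule, exclude the event defining $\pi_n$. We work on the resulting event, which has probability at least $1-2/n-\pi_n$ for large $n$. Steps 1 and 2 are not needed for the random rule.

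\medskip
\emph{Step 1: the splitting statistics.} Put $\omega=1-G$ for the screening rule and $\omega=1$ for the corrected rule, and let
\[
\psi_A(u)=\frac{E[\omega(u\mid X)f(u\mid X)\mid X\in A]}{E[\omega(u\mid X)S(u\mid X)\mid X\in A]}\le\frac LM,\qquad u<\tau.
\]
We claim that, in every node covered by Lemma~\ref{lem:ulln}, the estimator used by the rule is within $\theta/8$ of $\int_0^t\psi_A$.

This estimator is $\int\dd N/K$, where $N$ and $K$ are the node averages of the counting and at-risk processes, weighted in the corrected case. Let $\dd\nu/\dd u$ and $\kappa$ be the numerator and denominator of $\psi_A$. With the true weights, $\nu$ and $\kappa$ are the means of these processes given $X\in A$. The estimator uses $\widehat G$ only at failure times, so we may set $\widehat G=G$ at other times. Each estimated weight is then within $2\epsilon/M^2$ of the true one. In both cases, therefore, $|N-\nu|$ and $|K-\kappa|$ are at most $3\epsilon/M^2\le M/2$, and $N\le2$. Lemma~\ref{lem:det} bounds the error by $18\epsilon/M^4\le\theta/8$.

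\medskip
\emph{Step 2: eligible coordinates.} Suppose that only coordinates in $Q$ were used on the path to $A$. Let $j\notin Q$, and let $p^\pm$ be the densities of $X_Q$ given $X^{(j)}\ge c$ and given $X^{(j)}<c$. By Assumption~\ref{as:dep}, their ratio lies in $[\gamma^{-1},\gamma]$. The functions $\omega f$, $\omega S$ and $\one_A$ depend only on $x_Q$, so
\[
\psi_{A^\pm}=\frac{\int\one_A\,\omega f\,p^\pm\,\dd x_Q}{\int\one_A\,\omega S\,p^\pm\,\dd x_Q}.
\]
Each of $\psi_{A^+}$ and $\psi_{A^-}$ is thus at most $\gamma^2$ times the other. Their integrals differ by at most $(1-\gamma^{-2})\tau L/M\le\theta/2$. By Step 1, $\Delta_j\le3\theta/4$, and $j$ is not eligible.

Now let $j\in\MF$ be unused, and suppose that $\#A\ge k/\alpha$. The cut $c_0$ leaves a sample fraction at least $\alpha'-\epsilon\ge\alpha$ on each side, so it is admissible. By Assumption~\ref{as:sig}, and since $M\le1-G\le1$, the integrals $\int_0^{t_0}\psi_{A^\pm}$ differ by more than $2\theta$. Hence $\Delta_j\ge7\theta/4\ge\theta+\rho_n$ for large $n$, and $j$ is eligible.

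So the root has an eligible coordinate, and every later node has one because used coordinates stay eligible. By induction, all splits are along $Q$. At a node with at least $k/\alpha$ observations, each $j\in\MF$ is chosen with conditional probability at least $1/q$. Both conclusions also hold for the random rule.

\medskip
\emph{Step 3: the leaf containing $x$.} At any split, each child has conditional probability at least $\alpha-\epsilon\ge\alpha/2$ given its parent, and so at least a fraction $\beta$ of the parent's volume. If the path to $x$ has $h_j$ splits along $j$, the $j$th side of the leaf $A$ is therefore at most $(1-\beta)^{h_j}\le2U_j$, where $U_j=(1-\beta)^{h_j+1}$.

Theorem~\ref{thm:main}(i) puts $\hL_{A,n}$ within $O(\sqrt{\log(n)/k})$ of its target. By \eqref{eq:def}, the integrand of this target at time $u$ is a convex combination of the hazards $\lambda(u\mid X_i)$, $X_i\in A$, whatever the censoring distribution. Assumption~\ref{as:lip} and averaging over the trees give
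\begin{equation}\label{eq:err}
R_B(x)\le O\big(\sqrt{\log(n)/k}\big)+2\tau L_2\sum_{j\in\MF}\overline U_j,
\end{equation}
where $\overline U_j$ is the average of $U_j$ over the $B$ trees.

The first $\lfloor h\rfloor$ nodes on the path each have at least $k/\alpha$ observations. Given the data, $h_j+1$ therefore stochastically dominates a binomial variable with parameters $\lceil h\rceil$ and $1/q$. By Jensen's inequality, for $a\ge1$,
\begin{equation}\label{eq:mom}
E\big(\overline U_j^{\,a}\mid\text{data}\big)\le\exp\{-[1-(1-\beta)^a]h/q\}.
\end{equation}
Take $a=\max(1,c_2/\beta)$. Then $1-(1-\beta)^a-a\beta(1-c_2)\ge c_2^2/2$: for $c_2\le\beta$ the left side is $\beta c_2$, and otherwise it is at least $1-e^{-c_2}-c_2+c_2^2$. By Markov's inequality, $\overline U_j$ exceeds
\[
e^{-(1-c_2)\beta h/q}=(k/n)^{(1-c_2)\xi/q}
\]
with conditional probability at most $\exp\{-c_2^2h/(2q)\}$. A union bound over $j\in\MF$ proves the first statement. For the second, integrate \eqref{eq:err} over $x$, apply the law of large numbers to the trees, and use \eqref{eq:mom} with $a=1$. \hfill$\Box$

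\end{document}
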